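\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\weak}{\stackrel{*}{\rightharpoonup}}
\newcommand{\lapfr}{(-\Delta)^{\frac12}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Quantization for a nonlocal Liouville-type equation\\
via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the blow-up and quantization theorem of Da Lio,
Martinazzi and Rivi\`ere for the equation
$$\lapfr\lambda=\kappa e^{\lambda}-1\quad\text{in }S^1,$$
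where $\kappa$ is only bounded and may change sign. The theorem is deduced from
one pointwise estimate for $e^{-\lambda}$, which we obtain from the maximum
principle and an explicit barrier. The proof needs no geometry of immersed
curves, no M\"obius rescaling and no $\ve$-regularity lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

A conformal metric $e^{2u}|dx|^2$ on a planar domain $\Omega$ has Gauss
curvature $K$ exactly when $u$ solves the Liouville equation
\begin{equation}\label{liou2}
-\Delta u=Ke^{2u}\quad\text{in }\Omega .
\end{equation}
The basic compactness result for \eqref{liou2} is due to Br\'ezis and Merle. We
recall it, for comparison only, in the case of bounded curvatures.

\begin{Theorem}[\cite{BM}, Theorem 3]\label{thbm}
Let $\Omega$ be bounded and let $u_k$ solve \eqref{liou2} with $K=K_k$, where
$0\le K_k\le C$ and $\|e^{2u_k}\|_{L^1}\le C$. Then a subsequence is either
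locally bounded, or tends to $-\infty$ locally uniformly outside a finite,
possibly empty, set $\{a_1,\dots,a_N\}$. In the second case
$K_ke^{2u_k}\weak\sum_i\alpha_i\delta_{a_i}$ with $\alpha_i\ge2\pi$.
\end{Theorem}

If in addition $K_k$ converges uniformly, then $\alpha_i\in4\pi\mathbb N$ by a
theorem of Li and Shafrir \cite{LS}.

The counterpart of \eqref{liou2} on the circle is
\begin{equation}\label{eq}
\lapfr\lambda=\kappa e^{\lambda}-1\quad\text{in }S^1 .
\end{equation}
It says that the boundary of the unit disk, endowed with the flat conformal
metric of boundary length element $e^\lambda d\theta$, has geodesic curvature
$\kappa$. Da Lio, Martinazzi and Rivi\`ere discovered that for \eqref{eq}
quantization requires neither a sign condition nor the convergence of the
curvatures. Our aim is to give a simple proof of their main theorem.

\begin{Theorem}[\cite{DMR}, Theorem 1.2]\label{main}
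Let $\lambda_k\in L^1(S^1,\R)$ and $\kappa_k\in L^\infty(S^1,\R)$ satisfy
\begin{equation}\label{hyp}
\lapfr\lambda_k=\kappa_ke^{\lambda_k}-1\quad\text{in }S^1,\qquad
\|e^{\lambda_k}\|_{L^1}\le\bar L,\qquad\|\kappa_k\|_{L^\infty}\le\bar\kappa .
\end{equation}
Let $\bar\lambda_k$ be the mean of $\lambda_k$ and set
$v_k:=\lambda_k-\bar\lambda_k$. Then there are a finite, possibly empty, set
$B=\{a_1,\dots,a_N\}\subset S^1$, a Radon measure $\mu$ and functions
$\kappa_\infty\in L^\infty(S^1)$, $v_\infty\in L^1(S^1)$ such that, along a
subsequence,
\begin{align*}
\kappa_k&\weak\kappa_\infty&&\text{in }L^\infty(S^1),\\
\kappa_ke^{\lambda_k}&\weak\mu&&\text{as measures on $S^1$ and in }
L^\infty_{\loc}(S^1\setminus B),\\
v_k&\rightharpoonup v_\infty&&\text{in }W^{1,p}_{\loc}(S^1\setminus B)
\text{ for every }p<\infty .
\end{align*}
Moreover $\lapfr v_\infty=\mu-1$ in $S^1$ and, writing $a_j=e^{i\theta_j}$, we
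are in one of the following cases.

\smallskip
i) $\bar\lambda_k\to-\infty$, $N=1$, $\mu=2\pi\delta_{a_1}$ and
$$v_\infty(e^{i\theta})=-\log\big(2(1-\cos(\theta-\theta_1))\big).$$

ii) $\bar\lambda_k\to-\infty$, $N=2$, $\mu=\pi(\delta_{a_1}+\delta_{a_2})$ and
$$v_\infty(e^{i\theta})=-\tfrac12\log\big(2(1-\cos(\theta-\theta_1))\big)
-\tfrac12\log\big(2(1-\cos(\theta-\theta_2))\big).$$

iii) $|\bar\lambda_k|\le C$ and $\lambda_k\rightharpoonup\lambda_\infty$ in
$W^{1,p}_{\loc}(S^1\setminus B)$ for every $p<\infty$, where
$\lambda_\infty,e^{\lambda_\infty}\in L^1(S^1)$ and
$$\mu=\kappa_\infty e^{\lambda_\infty}+\pi\sum_{j=1}^N\delta_{a_j},\qquad
\lapfr\lambda_\infty=\kappa_\infty e^{\lambda_\infty}-1
+\pi\sum_{j=1}^N\delta_{a_j}\quad\text{in }S^1 .$$
\end{Theorem}

\begin{Remark}
The statement in \cite{DMR} says that $\kappa_ke^{\lambda_k}$ converges weakly in
$W^{1,p}_{\loc}(S^1\setminus B)$. This cannot be meant literally. Indeed, take a
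bounded $g$ with mean $1$ which is not in $W^{1,1}$ on any arc, solve
$\lapfr\lambda=g-1$, and consider the constant sequence $\lambda_k=\lambda$,
$\kappa_k=ge^{-\lambda}$. What is proved in \cite[Section 3.3]{DMR} is
convergence as measures, as stated above. The factor $e^{\lambda_k}$ does
converge weakly in $W^{1,p}_{\loc}(S^1\setminus B)$, see Proposition \ref{conv}.
\end{Remark}

The difficulty in Theorem \ref{main} is cancellation. A Br\'ezis--Merle argument
shows that $|\kappa_k|e^{\lambda_k}$ concentrates a mass at least $\pi$ at each
blow-up point, but gives no lower bound for the signed mass. In \cite{DMR} the
signed mass is computed geometrically. Solutions are identified with holomorphic
immersions of the disk, M\"obius rescalings of these converge to
Schwarz--Christoffel maps, and the angles different from $\pi$ are excluded, case
by case, by studying shortest paths between pinched points of the boundary curve.
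Da Lio and Martinazzi \cite{DM} later proved that the signed masses are at least
$\pi$ for the analogous equation in $\R$. Their argument builds on \cite{DMR} and
on a theorem about rotation indices inspired by work of Blank. We are not aware
of an earlier proof that avoids this geometric analysis.

We replace it by the following estimate, which concerns a single solution. Here
and below, functions on $S^1$ are extended harmonically to the unit disk $D^2$.

\begin{Theorem}\label{est}
Let $\lambda\in L^1(S^1)$ solve \eqref{eq} with
$\|\kappa\|_{L^\infty}\|e^\lambda\|_{L^1}\le\Lambda$. Then
$v:=\lambda-\bar\lambda$ is continuous in $\bar D^2$, and for all $x_0\in S^1$,
$z\in\bar D^2$ and $\ve\in(0,1)$
\begin{equation}\label{key}
e^{-v(z)}\le\frac{C}{\ve^2}\Big(e^{-v(x_0)}+|z-x_0|\Big)^{1-\ve},
\end{equation}
where $C$ depends only on $\Lambda$.
\end{Theorem}

The idea is to work with $U:=e^{-v}$. This function is subharmonic, and
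\eqref{eq} becomes the \emph{linear} boundary condition
$$\de_rU=U-\kappa e^{\bar\lambda}\quad\text{on }S^1,$$
whose datum $\kappa e^{\bar\lambda}$ stays bounded however much the curvature
concentrates. A blow-up point of $v$ is an approximate zero of $U$, and the
maximum principle forces $U$ to vanish there almost to first order. So the limit
$v_\infty$ grows almost like $\log\frac1{|z-a|}$ at a blow-up point $a$, which
means that $\mu(\{a\})\ge\pi$. The rest of Theorem \ref{main} follows from
$\mu(S^1)=2\pi$ and Jensen's inequality.

Several ingredients are classical. The representation formula and the use of
Jensen's inequality for regularity (Section \ref{s:rep}) follow \cite{BM} and
\cite[Section 3.1]{DMR}; we include the proofs. The choice of a centre by
penalization is Ekeland's device \cite{Eke}, and has the same role as the
doubling lemma of \cite{PQS}. Dividing by a power of the distance before
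applying the maximum principle is the method of Hadamard's three circles theorem.
To our knowledge, the estimate \eqref{key} and its use for quantization are new.
We do not revisit the other results of \cite{DMR}, such as the decomposition of
the limit curve into bubbles.

\medskip

Section \ref{s:est} contains the proof of Theorem \ref{est}, and Section
\ref{s:comp} that of Theorem \ref{main}. The appendix lists the standard facts
about $\lapfr$ and harmonic functions that we use.

\medskip

\noindent{\bf Notations.} We identify $\R^2$ with $\C$. The disk of centre $w$
and radius $t$ is $B(w,t)$, arc length on $S^1$ is $|dy|$, and $\de_r$ is the
outward radial derivative. A bar over a real function denotes its mean on $S^1$,
which is also its value at the origin. Measures are real and may be signed.

\section{A pointwise estimate for the Liouville equation in $S^1$}\label{s:est}

\subsection{Representation formula and regularity}\label{s:rep}

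\begin{Lemma}\label{pot}
Let $\mu$ be a finite measure on $S^1$ with $\mu(S^1)=2\pi$. The problem
$\lapfr v=\mu-1$, $\bar v=0$, has a unique solution. It lies in $L^2(S^1)$ and
is given, in $D^2$ and almost everywhere on $S^1$, by
\begin{equation}\label{rep}
v(z)=-\frac1\pi\int_{S^1}\log|z-y|\,d\mu(y).
\end{equation}
Moreover, for every $a\in S^1$,
\begin{equation}\label{atom}
\lim_{t\uparrow1}\frac{v(ta)}{\log\frac1{1-t}}=\frac{\mu(\{a\})}{\pi}.
\end{equation}
\end{Lemma}

\begin{proof}
The problem reads $\hat v(0)=0$ and $\hat v(n)=\hat\mu(n)/|n|$ for $n\ne0$. This
gives \eqref{rep}, because $-\log|z-y|=\sum_{n\ge1}\frac1n\re\,(z/y)^n$ for
$y\in S^1$. For $t\ge\frac12$ we have $1-t\le|ta-y|\le\frac1{1-t}$, so the
quotient $\log|ta-y|/\log(1-t)$ lies in $[-1,1]$. It equals $1$ if $y=a$ and
tends to $0$ as $t\uparrow1$ otherwise. Dominated convergence yields
\eqref{atom}.
\end{proof}

The next lemma reduces Theorem \ref{est} to the smooth case.

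\begin{Lemma}\label{reg}
In the setting of Theorem \ref{est} we have $v\in C^0(\bar D^2)$. For $s<1$
close to $1$, the function $v_s(z):=v(sz)$ and the function
$g_s:=1+\de_rv_s$ on $S^1$ satisfy $|g_s|\le\Lambda e^{v_s}$ and
$\|g_s\|_{L^1}\le\Lambda$.
\end{Lemma}

\begin{proof}
Set $g:=\kappa e^\lambda$. Then $\|g\|_{L^1}\le\Lambda$, and $\bar g=1$ by
\eqref{eq}. Jensen's inequality gives
$2\pi e^{\bar\lambda}\le\|e^\lambda\|_{L^1}$, hence
$|g|\le\frac\Lambda{2\pi}e^v$.

Choose a constant $M$ and a function $h\ge0$ with $|g|\le M+h$ and
$\int_{S^1}h=\frac\pi4$. By \eqref{rep}, for almost every $z\in S^1$,
$$2v(z)\le C_M+\int_{S^1}\frac12\log\frac2{|z-y|}\;\frac4\pi h(y)\,|dy| .$$
Jensen's inequality now bounds $e^{2v(z)}$ by a constant times
$\int_{S^1}|z-y|^{-1/2}h(y)|dy|$, which is integrable in $z$. Thus
$g\in L^2(S^1)$, and so $v\in W^{1,2}(S^1)\subset C^0(S^1)$.

Comparing Fourier coefficients we find $g_s=P_s*g$, where $P_s$ is the Poisson
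kernel. Hence $\|g_s\|_{L^1}\le\Lambda$ and
$|g_s|\le\frac\Lambda{2\pi}P_s*e^v$. As $s\uparrow1$, both $P_s*e^v$ and
$e^{v_s}$ converge uniformly on $S^1$ to the positive continuous function $e^v$.
Therefore $|g_s|\le\Lambda e^{v_s}$ for $s$ close to $1$.
\end{proof}

\subsection{The maximum principle: Proof of Theorem \ref{est}}

Since $v_s\to v$ uniformly in $\bar D^2$, it suffices to prove \eqref{key} for
the functions $v_s$ of Lemma \ref{reg}. We may thus assume that $v$ is harmonic
in a neighbourhood of $\bar D^2$, that $v(0)=0$, and that on $S^1$
$$\de_rv=g-1,\qquad|g|\le\Lambda e^v,\qquad\|g\|_{L^1}\le\Lambda .$$
Then \eqref{rep} holds with $\mu=g\,|dy|$ at every point of $\bar D^2$. Set
$U:=e^{-v}$. All constants in this proof depend only on $\Lambda$.

\medskip

\noindent{\bf Step 1.} \emph{There is $C_1\ge1$ such that $U\le C_1$ in
$\bar D^2$ and $\de_rU\le C_1$ on $S^1$.}

\smallskip
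Let $y\in S^1$ be a minimum point of $v$ in $\bar D^2$, so that
$v(y)\le v(0)=0$. Harnack's inequality for $v-v(y)\ge0$ gives
$v(ty)-v(y)\ge\frac{1-t}{1+t}|v(y)|$ for $0<t<1$. Dividing by $1-t$ and letting
$t\uparrow1$ we get
$$\tfrac12|v(y)|\le-\de_rv(y)=1-g(y)\le1+\Lambda .$$
Hence $U\le e^{2+2\Lambda}$ and
$\de_rU=U-gU\le e^{2+2\Lambda}+\Lambda=:C_1$.

\medskip

\noindent{\bf Step 2.} \emph{There are $x\in S^1$ and $\rho\in(0,C_1]$ such that
\begin{equation}\label{centre}
\rho+|x-x_0|\le4U(x_0)\qquad\text{and}\qquad
U(z)\le C_2\rho\quad\text{for }z\in\bar D^2,\ |z-x|\le\rho .
\end{equation}}

Let $x$ minimize $y\mapsto U(y)+\frac14|y-x_0|$ on $S^1$ and set $\rho:=U(x)$.
Comparison with $y=x_0$ gives the first inequality in \eqref{centre}.
Minimality also gives $U(y)\ge\rho-\frac14|y-x|$ on $S^1$. Therefore
$$|g|\le\frac\Lambda U\le\frac{2\Lambda}\rho\qquad\text{on }
I:=S^1\cap B(x,2\rho).$$
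Let $z\in\bar D^2$ with $|z-x|\le\rho$. By \eqref{rep},
$$\pi\big(v(x)-v(z)\big)=\int_{S^1}\log\frac{|z-y|}{|x-y|}\,g(y)\,|dy| .$$
For $y\notin I$ the quotient lies in $[\frac12,\frac32]$, so $S^1\setminus I$
contributes at most $\Lambda\log2$. For $y\in I$ both distances are at most
$3\rho$, so the modulus of the logarithm is at most
$\log\frac{3\rho}{|z-y|}+\log\frac{3\rho}{|x-y|}$. For every $w\in\C$ the length
of $S^1\cap B(w,t)$ is at most $2\pi t$, whence
$$\int_{S^1}\log^+\frac{3\rho}{|w-y|}\,|dy|
=\int_0^{3\rho}|S^1\cap B(w,t)|\,\frac{dt}t\le6\pi\rho .$$
Thus $I$ contributes at most $24\pi\Lambda$. Altogether
$v(x)-v(z)\le25\Lambda$, which is the second inequality in \eqref{centre} with
$C_2=e^{25\Lambda}$.

\medskip

\noindent{\bf Step 3.} \emph{We have $U(z)\le C\ve^{-2}|z-x|^{1-\ve}$ for
$z\in\bar D^2$, $|z-x|\ge\rho$.}

\smallskip
After a rotation, $x=1$. On $\bar D^2\setminus\{1\}$ we have
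$|\arg(1-z)|<\frac\pi2$, and with the principal branch of the power we define
$$S(z):=\frac{U(z)}{|1-z|^{1-\ve}}+\frac{3C_1}{\ve^2}\,H(z),\qquad
H(z):=\re\big[(1-z)^\ve\big]\in[0,2].$$
The first summand is the exponential of a harmonic function and $H$ is harmonic,
so $S$ is subharmonic. It suffices to show that $S\le C\ve^{-2}$ where
$|1-z|\ge\rho$.

Where $|1-z|\ge\frac\ve2$ this is clear, since the first summand is at most
$2C_1/\ve$ by Step 1. So we may assume $\rho<\frac\ve2$ and consider
$$\Omega:=\big\{z\in D^2:\ \rho<|1-z|<\tfrac\ve2\big\}.$$
Where $|1-z|=\rho$ the first summand is at most $C_2\rho^\ve\le C_2$ by Step 2.
Hence $S\le C\ve^{-2}$ on the inner and on the outer arc of $\de\Omega$.

The remaining points of $\de\Omega$ are the $z\in S^1$ with
$\rho<|1-z|<\frac\ve2$. At such a point, using
$\cos\frac{(1-\ve)\pi}2=\sin\frac{\pi\ve}2\ge\ve$, we compute
\begin{align*}
\de_rH&=-\ve\re\big[z(1-z)^{\ve-1}\big]
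=-\ve\re\big[(1-z)^{\ve-1}-(1-z)^\ve\big]\\
&\le-\ve\,|1-z|^{\ve-1}\big(\ve-|1-z|\big)
\le-\frac{\ve^2}2\,|1-z|^{\ve-1}.
\end{align*}
Since $\de_rU\le C_1$ and $\de_r|1-z|=\frac12|1-z|>0$, it follows that
$$\de_rS\le\big(C_1-\tfrac32C_1\big)|1-z|^{\ve-1}<0 .$$
So $S$ does not attain its maximum over $\bar\Omega$ at such a point. By the
maximum principle the maximum is attained on the inner or the outer arc, and
Step 3 is proved.

\medskip

Finally, for $|z-x|\le\rho$ Step 2 gives
$U(z)\le C_2\rho\le C_1C_2\rho^{1-\ve}$. Together with Step 3 and the first
inequality in \eqref{centre}, this shows that for every $z\in\bar D^2$
$$U(z)\le\frac C{\ve^2}\big(\rho+|z-x|\big)^{1-\ve}
\le\frac{4C}{\ve^2}\big(U(x_0)+|z-x_0|\big)^{1-\ve},$$
which is \eqref{key}.\qed

\section{Compactness and quantization}\label{s:comp}

Let $\lambda_k$ and $\kappa_k$ satisfy \eqref{hyp}. Set
$g_k:=\kappa_ke^{\lambda_k}$ and $\Lambda:=\bar\kappa\bar L$. Then
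$\|g_k\|_{L^1}\le\Lambda$, $\int_{S^1}g_k=2\pi$, and
$2\pi e^{\bar\lambda_k}\le\bar L$ by Jensen's inequality. We fix a subsequence
along which
$$\kappa_k\weak\kappa_\infty\ \text{ in }L^\infty(S^1),\qquad
g_k\weak\mu\ \text{ as measures},\qquad
e^{\bar\lambda_k}\to\ell\in[0,\infty).$$
Then $\mu(S^1)=2\pi$. Let $v_\infty$ be the solution of
$\lapfr v_\infty=\mu-1$ given by Lemma \ref{pot}. By \eqref{rep},
$v_k\to v_\infty$ pointwise in $D^2$. Also $v_k\to v_\infty$ in $L^2(S^1)$,
because $\hat v_k(n)\to\hat v_\infty(n)$ and $|\hat v_k(n)|\le\Lambda/|n|$.

We define the blow-up set through the \emph{signed} measure $\mu$:
$$B:=\{a\in S^1:\ \mu(\{a\})\ge\pi\}=\{a_1,\dots,a_N\}.$$
This set is finite because $\mu$ has finite total variation.

\subsection{Convergence away from the blow-up set}

\begin{Proposition}\label{conv}
We have $v_k\to v_\infty$ and $e^{\lambda_k}\to\ell e^{v_\infty}$ locally
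uniformly in $S^1\setminus B$ and weakly in $W^{1,p}_{\loc}(S^1\setminus B)$ for
every $p<\infty$. Moreover $g_k\weak\ell\kappa_\infty e^{v_\infty}$ in
$L^\infty_{\loc}(S^1\setminus B)$, and
\begin{equation}\label{mu}
\mu=\ell\kappa_\infty e^{v_\infty}+\sum_{j=1}^N\alpha_j\delta_{a_j},
\qquad\alpha_j\ge\pi .
\end{equation}
\end{Proposition}

\begin{proof}
1. We claim that $(v_k)$ is bounded above on every compact set
$K\subset S^1\setminus B$. Each $v_k$ is continuous, so otherwise, along a
subsequence, there are points $x_k\to a\in K$ with $v_k(x_k)\to+\infty$. Apply
Theorem \ref{est} to $\lambda_k$ with $x_0=x_k$ and $z=ta$, and let
$k\to\infty$. We obtain
$$e^{-v_\infty(ta)}\le C\ve^{-2}(1-t)^{1-\ve}\qquad
\text{for all }t,\ve\in(0,1).$$
By \eqref{atom}, $\mu(\{a\})\ge(1-\ve)\pi$ for every $\ve$. Hence $a\in B$, a
contradiction.

2. It follows that $g_k=e^{\bar\lambda_k}\kappa_ke^{v_k}$ is bounded in
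$L^\infty_{\loc}(S^1\setminus B)$. For open arcs
$A'\Subset A\Subset S^1\setminus B$ write
$$-\de_\theta v_k=\mathcal H(g_k)
=\mathcal H(g_k\chi_A)+\mathcal H(g_k\chi_{S^1\setminus A}),$$
where $\mathcal H$ is the Hilbert transform. The first term is bounded in
$L^p(S^1)$ for $1<p<\infty$ by M.~Riesz's theorem. The second is bounded in
$L^\infty(A')$, because $\|g_k\|_{L^1}\le\Lambda$ and the kernel of $\mathcal H$
is bounded away from the diagonal. Since $v_k\to v_\infty$ in $L^2$, we conclude
that $v_k\to v_\infty$ weakly in $W^{1,p}(A')$ and uniformly in $A'$. The same
then holds for $e^{\lambda_k}=e^{\bar\lambda_k}e^{v_k}$, with limit
$\ell e^{v_\infty}$. Multiplying by $\kappa_k\weak\kappa_\infty$ gives the limit
of $g_k$, which identifies $\mu$ outside $B$. The definition of $B$ then gives
\eqref{mu}.
\end{proof}

\subsection{The masses: Proof of Theorem \ref{main}}

The convergence statements have been proved, and it remains to find the
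$\alpha_j$ in \eqref{mu}.

\medskip

\noindent{\bf Case 1: $\ell=0$.} Then $\bar\lambda_k\to-\infty$ and
$\mu=\sum_j\alpha_j\delta_{a_j}$. Since $\sum_j\alpha_j=2\pi$ and
$\alpha_j\ge\pi$, either $N=1$ and $\alpha_1=2\pi$, or $N=2$ and
$\alpha_1=\alpha_2=\pi$. By \eqref{rep},
$$v_\infty(e^{i\theta})=-\sum_{j=1}^N\frac{\alpha_j}\pi\log|e^{i\theta}-a_j|
=-\sum_{j=1}^N\frac{\alpha_j}{2\pi}
\log\big(2(1-\cos(\theta-\theta_j))\big).$$
These are the cases i) and ii).

\medskip

\noindent{\bf Case 2: $\ell>0$.} Then $\bar\lambda_k\to\log\ell$, so
$\lambda_k\rightharpoonup\lambda_\infty:=v_\infty+\log\ell\in L^1(S^1)$ in
$W^{1,p}_{\loc}(S^1\setminus B)$, and $e^{\lambda_\infty}\in L^1(S^1)$ by
Fatou's lemma. Jensen's inequality for the Poisson kernel gives, for $0<t<1$,
$$e^{\lambda_k(ta_j)}\le(P_t*e^{\lambda_k})(a_j)\le\frac{\bar L}{\pi(1-t)} .$$
Letting $k\to\infty$ we get $v_\infty(ta_j)\le\log\frac1{1-t}+C$, so that
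$\alpha_j\le\pi$ by \eqref{atom}. Hence $\alpha_j=\pi$ for every $j$. Now
\eqref{mu} and $\lapfr\lambda_\infty=\mu-1$ give case iii).\qed

\begin{Remark}
The estimate \eqref{key} also controls the limit near a point $a\in B$. Since
$\mu$ has an atom at $a$, along a subsequence there are $x_k\to a$ with
$v_k(x_k)\to+\infty$. Passing to the limit in \eqref{key} with $x_0=x_k$ and
$\ve=1/\log\frac1{|z-a|}$, we find
$$v_\infty(z)\ge\log\frac1{|z-a|}-2\log\log\frac1{|z-a|}-C$$
for $z\in\bar D^2\setminus B$ with $|z-a|<1/e$, where $C$ depends only on
$\bar\kappa\bar L$.
\end{Remark}

\appendix

\section{The half-Laplacian and harmonic extensions}

For a distribution $u$ on $S^1$ let
$\hat u(n):=\frac1{2\pi}\langle u,e^{-in\theta}\rangle$. The half-Laplacian
$\lapfr$ and the Hilbert transform $\mathcal H$ are the Fourier multipliers with
symbols $|n|$ and $-i\sign(n)$. The kernel of $\mathcal H$ is
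$\frac1{2\pi}\cot\frac\theta2$, and M.~Riesz's theorem states that $\mathcal H$
is bounded on $L^p(S^1)$ for $1<p<\infty$, see \cite[Chapter III]{Kat}.

The harmonic extension of $u\in L^1(S^1)$ is
$$u(te^{i\theta})=\sum_{n\in\mathbb Z}t^{|n|}\hat u(n)e^{in\theta}
=(P_t*u)(e^{i\theta}),\qquad
P_t(\theta):=\frac1{2\pi}\,\frac{1-t^2}{1-2t\cos\theta+t^2}.$$
It is continuous in $\bar D^2$ if $u\in C^0(S^1)$, and $\lapfr u=\de_ru$ on
$S^1$ if $u$ is smooth. The kernel $P_t$ has integral $1$ and satisfies
$$\frac1{2\pi}\,\frac{1-t}{1+t}\le P_t\le\frac1{2\pi}\,\frac{1+t}{1-t}.$$
The lower bound gives Harnack's inequality: if $u\ge0$ on $S^1$, then
$u(ty)\ge\frac{1-t}{1+t}u(0)$ for $y\in S^1$ and $0<t<1$.

\end{document}
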